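\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Exponents and nilpotent orbits in Arthur packets]{Exponents and nilpotent orbits inside an archimedean Arthur packet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\hG}{\widehat G}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\SSu}{\mathrm{SS}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rank}
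\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\begin{abstract}
Bergeron and Clozel bounded the exponents of the members of an Arthur packet of a complex classical group, for an order weaker than that of the group. We prove the bound for every real reductive group, for the order defined by its own roots, and we determine the case of equality. For quasi-split classical groups we prove a finer bound, which controls each coordinate separately.

We then settle, for all quasi-split simple groups over $\R$ and $\C$, the form of Clozel's principle that compares closures of nilpotent orbits. It holds for the classical groups, for $G_2$, and for the complex groups $E_6$ and $E_7$. It fails for all the others.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article we bound the exponents in an Arthur packet of an arbitrary real reductive group, and we decide for which quasi-split groups the bound can be strengthened to an inclusion between closures of nilpotent orbits. Both questions come from a principle of Clozel \cite{Clozel}: the members of an Arthur packet that lie outside its Langlands packet should be more tempered than those inside.

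Let $G$ be a connected reductive group over $\R$; complex groups are included by restriction of scalars. Consider an Arthur parameter
$$\psi:W_\R\times\SL(2,\C)\longrightarrow{}^LG,$$
bounded on $W_\R$. Let $\xi_\psi,h_\psi\in\hg$ be the images of the standard nilpotent and semisimple elements of $\f{sl}_2$, and let $\cO_\psi$ be the orbit of $\xi_\psi$. Adams, Barbasch and Vogan \cite{ABV} attach to $\psi$ a packet $\Pi(\psi)$ of irreducible representations of $G(\R)$. It contains the Langlands packet $\Pi(\phi_\psi)$ of the parameter $\phi_\psi(w)=\psi(w,1)|w|^{h_\psi/2}$. For quasi-split symplectic and orthogonal groups, real or complex, it is the packet of Arthur \cite{Arthur}; see \S\ref{par:ind}.

Fix a minimal parabolic subgroup $MAN$, a maximal torus $T$ of $MA$, and positive roots of $T$ compatible with $N$. We regard $\f a^*$ as a subspace of $X^*(T)\otimes\R=X_*(\widehat T)\otimes\R$. The Langlands classification attaches to an irreducible representation $\pi$ a dominant element $\nu(\pi)\in\f a^*$, the real part of its continuous parameter. An \emph{exponent} of $\pi$ is an element $e\in\f a^*_\C$ such that $e+\rho$ is a weight of $\f a$ in one of the spaces $H_q(\f n,\pi)$, as in \cite{HS}. Let $\nu_\psi$ be the dominant conjugate of $h_\psi/2$, and put $e_\psi=-\nu_\psi|_{\f a}$.

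\begin{thm}\label{T1}
Let $G$ be any connected reductive group over $\R$, and let $\pi\in\Pi(\psi)$.
\begin{enumerate}
\item The element $2\nu_\psi-2\nu(\pi)$ is a sum of positive roots of $T$. It is zero if and only if $\pi\in\Pi(\phi_\psi)$.
\item Every exponent $e$ of $\pi$ satisfies
$$\re(e)=e_\psi+\sum_\alpha n_\alpha\alpha,\qquad n_\alpha\in\tfrac12\N,$$
where $\alpha$ runs over the simple roots of $\f a$ in $\f n$. If $G$ is complex, then $n_\alpha\in\N$.
\end{enumerate}
\end{thm}

When $G$ is quasi-split, $\Pi(\phi_\psi)$ is not empty, so the bound (1) is attained for every $\psi$. The theorem of Bergeron and Clozel \cite[Th\'eor\`eme 1.1]{BC} is the statement (2) for a complex classical group of rank $\ell$, with the roots of $G$ replaced by those of $\SO(2\ell+1)$. They obtain it from a twisted form of Osborne's conjecture. For cohomological packets, a bound on the decay of coefficients is given in \cite{EGG}. Our proof of Theorem \ref{T1} is a short semicontinuity argument. M\oe glin \cite{Moeglin} had already pointed to \cite{ABV} for the archimedean form of the principle.

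The order in Theorem \ref{T1} controls only sums of coordinates. For classical groups one can say more. Let $V$ be the standard representation of $[\hg,\hg]$, or of one of its two factors if $G$ is complex. For a real form of $D_4$ we take a Galois-stable $V$. Write $n_k(\nu)$ for the number of eigenvalues $\geq k/2$ of $\nu$ on $V$.

\begin{thm}\label{T2}
Suppose that $G$ is quasi-split and that its derived group is almost simple over $\R$, of classical type. Then for every $\pi\in\Pi(\psi)$ and every $k\geq1$,
$$n_k(\nu(\pi))+n_{k+1}(\nu(\pi))\ \leq\ n_k(\nu_\psi)+n_{k+1}(\nu_\psi)=\rk(\xi_\psi^k\mid V).$$
\end{thm}

In particular $n_{k+1}(\nu(\pi))\leq n_k(\nu_\psi)$. So for $i\leq\frac12\dim V$, the $i$-th largest eigenvalue of $\nu(\pi)$ exceeds that of $\nu_\psi$ by at most $\frac12$. This constant cannot be lowered (see the example at the end of \S\ref{S6}).

Clozel's own formulation of the principle, recorded for classical groups in the introduction of \cite{Moeglin}, makes sense for any $G$:
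\begin{equation}\tag{C}
\Pi(\psi)\cap\Pi(\phi_{\psi'})\neq\emptyset\quad\Longrightarrow\quad\cO_{\psi'}\subset\overline{\cO_\psi}.
\end{equation}
M\oe glin proved it for $p$-adic classical groups, by methods which, as she notes, do not extend to archimedean fields. Theorem \ref{T1} gives only $\nu_{\psi'}\leq\nu_\psi$. This is weaker: it holds for the partitions $(3,3)$ and $(4,1,1)$, whose orbits are not comparable.

\begin{thm}\label{T3}
Let $G$ be quasi-split and almost simple over $\R$. Then {\rm (C)} holds for all $\psi,\psi'$ if and only if $G$ is a real or complex group of classical type or of type $G_2$, or a complex group of type $E_6$ or $E_7$.
\end{thm}

Thus (C) fails for the split forms of $F_4$, $E_6$, $E_7$, $E_8$, for the quasi-split outer form of $E_6$, and for the complex groups $F_4$ and $E_8$. For the split groups of type $E$ we even find examples with $\dim\cO_{\psi'}>\dim\cO_\psi$. We do not decide (C) for groups that are not quasi-split. Theorem \ref{T2} can fail for them (see the end of \S\ref{S4}).

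Over $p$-adic fields, several orders on the packets containing a given representation are studied in \cite{HLLZ}. Unipotent packets of exceptional $p$-adic groups are computed in \cite{BL} and \cite{CO}, and \cite{CO} disproves the microlocal analogue of an extremality conjecture of \cite{HLLZ}. Except for complex $E_8$, our examples come from the infinitesimal character attached to the orbit $F_4(a_3)$, whose $p$-adic Arthur parameters are listed in \cite{CMO}.

\section{Recollections on microlocal packets}

\subsection{}\label{par:X}
Let $\phi:W_\R\to{}^LG$ be a Langlands parameter. We write $W_\R=\C^*\cup j\C^*$, with $|z|=z\bar z$ and $|j|=1$. Write $\phi(z)=z^\lambda\bar z^{\lambda'}$ and put $y=\exp(\pi i\lambda)\phi(j)$. Then $y^2=\exp(2\pi i\lambda)$ and $\lambda'=\Ad(y)\lambda$.

Let $H$ be the identity component of the centralizer of $y^2$ in $\hG$. Conjugation by $y$ is an involution $\theta$ of $H$. Let $K=(H^\theta)^\circ$, and let $\f h=\f k\oplus\f s$ be the decomposition into eigenspaces. The eigenvalues of $\ad\lambda$ on $\f h$ are integers, and the non-negative ones define a parabolic subalgebra. Let $X$ be the variety of its $H$-conjugates, with base point $o$. For $x\in X$ we write $P_x$ for the stabilizer in $H$, $\f u_x$ for the nilradical of $\f p_x$, and $K_x=K\cap P_x$. We identify $T_x^*X$ with $\f u_x$ by an invariant form. The conormal space to $Kx$ at $x$ is then $\f u_x\cap\f s$.

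If $x=go$, the affine space $\Ad(g)\lambda+\f u_x$ contains an element $\lambda_x$ of a $\theta$-stable Cartan subalgebra of $\f p_x$. The pair $(y,\lambda_x)$ comes from a Langlands parameter $\phi_x$, whose class depends only on $Kx$. The group $\hG$ acts on the space $\mathcal X$ of geometric parameters, and its orbits are the classes of Langlands parameters. There is a smooth equivariant map $\hG\times X\to\mathcal X$, onto a connected component, which sends $(1,x)$ into the class of $\phi_x$. For all this see \cite[Chapters 5 and 6]{ABV}.

\medskip\noindent{\it Example.} If $G$ is complex, then $\hG=\hG_1\times\hG_1$, and a parameter amounts to a homomorphism $\C^*\to\hG_1$. We have $H\cong H_1\times H_1$, with $\theta$ exchanging the factors. The first projection identifies both $\f k$ and $\f s$ with $\f h_1$. Each $K_x$ is an intersection of two parabolic subgroups of $H_1$, and so is connected.

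\subsection{}\label{par:ABV}
Fix a strong real form representing $G$, the distinguished one if $G$ is quasi-split. An irreducible representation $\pi$ corresponds to an irreducible local system $\cL_\pi$ on the orbit of its parameter $\phi_\pi$ in $\mathcal X$ \cite[Theorem 10.11]{ABV}. We use the following properties, for which see also \cite{Vogan93}.

The irreducible representations of $\pi_0(Z_{\hG}(\phi))$ correspond to representations of the pure inner forms for which $\phi$ is relevant. The constant local system corresponds to a representation of the quasi-split form. If $G$ is quasi-split, then $\cL_\pi$ is $\hG$-equivariant and the Galois invariants in the centre of $\hG$ act trivially on it. Finally, if $\pi$ is a constituent of a standard module with parameter $\phi$, the orbit of $\phi$ lies in the closure of the orbit of $\phi_\pi$ \cite[Corollary 1.25]{ABV}.

Now take $\phi=\phi_\psi$ in \S\ref{par:X}, and put $S=Ko$. Restricted to $X$, the definition of the packet \cite[Definition 22.6]{ABV} reads as follows: \emph{$\pi\in\Pi(\psi)$ if and only if there are an orbit $S'=Kx$ with $\phi_x$ equivalent to $\phi_\pi$, and an irreducible summand $\cL$ of $\cL_\pi|_{S'}$, such that}
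\begin{equation}\label{eq:def}
T^*_SX\subset\SSu(\IC(S',\cL)).
\end{equation}
Here $\SSu$ denotes the singular support. In particular $o\in\overline{S'}$. Since $[\lambda,\xi_\psi]=\xi_\psi$ and $\phi_\psi(j)$ fixes $\xi_\psi$, we have
\begin{equation}\label{eq:xi}
(o,\xi_\psi)\in T^*_SX.
\end{equation}

\subsection{Complex groups}\label{par:ind}
The packet $\Pi(\psi)$ is the support of a virtual character $\eta_\psi$. Suppose that $G$ is complex and that $\psi$ factors through the dual of a Levi subgroup $L$. Then $\eta_\psi$ is parabolically induced from the corresponding virtual character of $L$. This is the case of \cite[Theorem 26.25]{ABV} in which the endoscopic group is a Levi subgroup. If $\psi(\C^*)$ is central, $\Pi(\psi)$ consists of the special unipotent representations of \cite{BV}, twisted by a unitary character \cite[Chapter 27]{ABV}.

M\oe glin and Renard \cite{MR} proved that Arthur's packets for complex classical groups are obtained from those of \cite{BV} by irreducible induction. They are therefore the packets considered here. For real quasi-split symplectic and orthogonal groups the comparison is the main theorem of \cite{AAM}. For even orthogonal groups, both comparisons are modulo the outer automorphism.

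\section{Semicontinuity of exponents}

\subsection{Two filtrations}\label{par:F}
We keep the notation of \S\ref{par:X}. Real parts in a Cartan subalgebra are taken with respect to the lattice of cocharacters. Put $\nu_x=\frac12\re(\lambda_x+\theta\lambda_x)$. If $\phi_x$ is the parameter of $\pi$, the dominant $\hG$-conjugate $\nu_x^+$ of $\nu_x$ is $\nu(\pi)$.

Let $V$ be a representation of $H$. Let $V_x^{a,b}$ be the subspace on which $\re\lambda_x$ and $\re\theta\lambda_x$ act by $a$ and $b$, and put
$$F_x^a=\bigoplus_{c\geq a,\ d}V_x^{c,d},\qquad E_x^b=\bigoplus_{c,\ d\geq b}V_x^{c,d},\qquad r_{a,b}(x)=\dim(F^a_x\cap E^b_x).$$
These depend only on $x$, and $F^a_{gx}=gF^a_x$, $E^b_{gx}=\theta(g)E^b_x$ for $g\in H$. Hence $r_{a,b}$ is upper semicontinuous on $X$ and constant on $K$-orbits.

\begin{lem}\label{L:semi}
For every $x\in X$, the difference $2\nu_o-2\nu_x$ lies in the coroot lattice of $\hG$, after a suitable conjugation of $\nu_x$. If $o\in\overline{Kx}$, then $\nu_o^+-\nu_x^+$ is a non-negative combination of simple coroots, and it vanishes only if $x\in Ko$.
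\end{lem}

\begin{proof}
The pair $(\lambda_x,\theta\lambda_x)$ is $H$-conjugate to $(w\lambda,w'\lambda')$, with $w,w'$ in the Weyl group of $H$. The roots of $H$ are integral on $\lambda$ and $\lambda'$. This gives the first assertion.

Suppose that $o\in\overline{Kx}$, and let $V$ be the irreducible representation of $\hG$ of highest weight $\omega$. Then
$$\langle\omega,2\nu_x^+\rangle=\max\{a+b\ :\ r_{a,b}(x)\neq0\}.$$
By semicontinuity $\langle\omega,\nu_o^+-\nu_x^+\rangle\geq0$ for every dominant $\omega$, which is the inequality.

Next let $V$ be an irreducible representation of $H$. The eigenvalues of $\re\lambda$ and $\re\lambda'$ on $V$ lie in $a_0+\N$ and $b_0+\N$ for some $a_0,b_0$. We have
$$\sum_{i,k\geq1}r_{a_0+i,b_0+k}(x)=\tr_V\big((\re\lambda_x-a_0)(\re\theta\lambda_x-b_0)\big)=2\tr_V(\nu_x^2)+c_V,$$
where $c_V$ does not depend on $x$. Suppose that $\nu_x^+=\nu_o^+$, and add these identities over the irreducible $H$-summands of $\hg$. Semicontinuity forces $r_{a,b}(x)=r_{a,b}(o)$ in each summand. In particular $\f p_x\cap\theta\f p_x$ and $\f p_o\cap\theta\f p_o$ have the same dimension. But $\f p_x\cap\theta\f p_x=(\f p_x\cap\f k)\oplus(\f p_x\cap\f s)$, and the dimension of each term is upper semicontinuous. So $\dim K_x=\dim K_o$, and $Kx=Ko$.
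\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Take $\phi=\phi_\psi$. Then $2\nu_o=h_\psi$ lies in the coroot lattice of $\hG$, which is the root lattice of $T$. By Lemma \ref{L:semi} so does $2\nu_x^+$, for every $x\in X$. Part (1) now follows from \eqref{eq:def} and the lemma.

For (2) we use two standard facts. Every exponent of $\pi$ is the sum of an exponent occurring in $H_0(\f n,\pi)$ and of roots of $\f a$ in $\f n$ \cite[Proposition 2.32]{HS}. And if $e$ occurs in $H_0(\f n,\pi)$, then $\re(e)-\nu^-$ is a non-negative combination of simple roots, where $\nu^-\in\f a^*$ is the antidominant conjugate of $\nu(\pi)$; this is part of the Langlands classification \cite[Chapter VIII]{Knapp}.

So we may assume that $e$ occurs in $H_0$. By (1), $\nu^-$ lies in the convex hull of the Weyl orbit of $\nu_\psi$, whose lowest element is $-\nu_\psi$. Restricting to $\f a$ gives $n_\alpha\geq0$.

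By Frobenius reciprocity, $\pi$ embeds in some $\ind_{MAN}^G(\sigma\otimes e)$. Hence $\pi$ is a constituent of a standard module whose continuous parameter has real part conjugate to $\re(e)$. By \S\ref{par:ABV}, the Langlands parameter of that module is of the form $\phi_x$ with $x\in X$. Therefore $\re(e)+\nu_\psi$ lies in half the root lattice of $T$, and $n_\alpha\in\frac12\Z$. If $G$ is complex, this element is invariant under the exchange of the two factors. The two simple roots of $T$ above $\alpha$ then have the same coefficient, and $n_\alpha\in\Z$. \qed

\subsection{}\label{par:norm}
We record a consequence. Suppose that $\Pi(\psi)\cap\Pi(\phi_{\psi'})\neq\emptyset$ and $\cO_\psi\neq\cO_{\psi'}$. Then $\nu_{\psi'}\neq\nu_\psi$, and Theorem \ref{T1} gives
\begin{equation}\label{eq:norm}
\|h_{\psi'}\|<\|h_\psi\|
\end{equation}
for the Killing form. In any representation of $\f{sl}_2$ one has $\tr(h^2)=2\sum_kk\rk(\xi^k)$. So $\cO_\psi$ cannot lie in $\overline{\cO_{\psi'}}$. Thus \emph{the conclusion of {\rm (C)} holds whenever the two orbits are comparable.} This proves (C) in type $G_2$, where the orbits form a chain.

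\section{Singular supports for classical groups}\label{S4}

So far we have used only the support of $\IC(S',\cL)$. For Theorem \ref{T2} we bound its singular support. The subspaces $U'\subset U$ below play the part of the partial Jacquet modules in M\oe glin's $p$-adic argument \cite{Moeglin}.

\subsection{}\label{par:cases}
We consider triples $(H,\theta,V)$ of four kinds.
\begin{itemize}
\item[(a)] $H=H_1\times H_1$, where $H_1$ is $\GL(V)$, $\SO(V)$ or $\Sp(V)$. The involution exchanges the factors, and $H$ acts on $V$ through the first.
\item[(b)] $H=\GL(V)$, and $\theta=\Ad(\tau)$ with $\tau^2$ scalar.
\item[(c)] $H=\GL(V)$, and $H^\theta$ is the isometry group of a non-degenerate symmetric or alternating form.
\item[(d)] $H=\SO(V)$ or $\Sp(V)$, and $\theta=\Ad(\tau)$ for an isometry $\tau$ with $\tau^2$ scalar.
\end{itemize}
In the last three cases put $H_1=H$. We assume that the eigenvalues of $\lambda$ on $V$ lie in one class modulo $\Z$, and likewise those of $\theta\lambda$. The indices $a$ and $b$ range over the real parts of these two classes. The identification $T_x^*X=\f u_x$ is made with the trace form.

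\begin{prop}\label{P:SS}
Let $\cL$ be an irreducible $K$-equivariant local system on $S'=Kx$, and suppose that $a+b>0$. For every $(z,\xi)\in\SSu(\IC(S',\cL))$ there are subspaces $U'\subset U\subset F_z^a\cap E_z^b$ such that
$$\dim U=r_{a,b}(x),\qquad\dim U'=r_{a+1,b+1}(x),\qquad\xi U\subset U'.$$
\end{prop}

In cases (b) and (d), $\tau$ exchanges the two filtrations and anticommutes with $\xi\in\f s$. We may therefore assume $a\geq b$ in these cases. For the proof, put
$$U=F_x^a\cap E_x^b,\qquad U'=F_x^{a+1}\cap E_x^{b+1},\qquad f=(U',U).$$
Decompose $V=V_+\oplus V_0\oplus V_-$ according to the sign of the eigenvalues of $\nu_x$. Then $U\subset V_+$, and $V_+$ is isotropic whenever $V$ carries a form. Define
\begin{align*}
R_f&=\{g\in H_1:(g-1)V\subset U,\ (g-1)U'=0\}&&\text{if }H_1=\GL(V),\\
R_f&=\{g\in H_1:(g-1)U^\perp\subset U,\ (g-1)U'=0\}&&\text{otherwise}.
\end{align*}
In case (a) we place $R_f$ in the first factor. It is a connected group which fixes $f$. Its Lie algebra $\f r_f$ is spanned by the endomorphisms $u\otimes l$, or by their skew-adjoint parts if $H_1\neq\GL(V)$, where $u\in U$ and $l\in V^*$ vanishes on $U'$. Consequently
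\begin{equation}\label{eq:perp}
\xi\perp\f r_f\iff\xi U\subset U'.
\end{equation}

\begin{lem}\label{L:R}
{\rm (1)} For every $g\in R_f$, we have $U\subset F^a_{gx}\cap E^b_{gx}$ and $U'\subset F^{a+1}_{gx}\cap E^{b+1}_{gx}$.

{\rm (2)} There is a closed connected subgroup $K'\subset K$, normalized by $K_x$, such that $K'\cap K_x$ is connected and $\f r_f\subset\f k'+\f p_x$.
\end{lem}

\begin{proof}
(1) The inclusions in $F$ hold because $g$ fixes $f$. In case (a), $g$ does not move $E$. In case (c), $a+b$ is an integer, $E^b=(F^{1-b})^\perp$ and $E^{b+1}=(F^{-b})^\perp$. The spaces $F_x^{1-b}$ and $F_x^{-b}$ contain $F_x^a\supset U$, so $g$ preserves them.

In cases (b) and (d) we must show that $g^{-1}\tau U\subset F_x^b$ and $g^{-1}\tau U'\subset F_x^{b+1}$. If $a=b$, this holds because $\tau$ fixes $f$. If $a>b$, then $U\subset F_x^{b+1}$, and $g^{-1}-1$ maps $\tau U$ into $U$; in case (d) we use here that $U+\tau U\subset V_+$ is isotropic.

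(2) A linear form vanishing on $U'$ is the sum of one vanishing on $F_x^{a+1}$ and one vanishing on $E_x^{b+1}$. Hence $\f r_f=(\f r_f\cap\f p_x)+(\f r_f\cap\theta\f p_x)$. An element $n$ of the second term is congruent to $n+\theta n$ modulo $\f p_x$. So it is enough that $\f k'$ contain $(1+\theta)\f r_f$.

In cases (a) and (b) take $K'=K$. The group $K_x$ is connected: it is an intersection of two parabolic subgroups in case (a), and the group of units of an algebra in case (b).

Put $U_1=U$ in case (c) and $U_1=U+\tau U$ in case (d). Let
$$K''=\{g\in H^\theta:(g-1)U_1^\perp\subset U_1\},\qquad K'=(K'')^\circ.$$
Then $K_x$ normalizes $K'$, and $\f k'\supset(1+\theta)\f r_f$. It remains to show that $J=K''\cap P_x$ is connected. Its elements preserve both filtrations. Conjugation by $\exp(t\nu_x)\in K_x$, with $t\to-\infty$, joins each of them within $J$ to an element which preserves every $V_x^{c,d}$. Such an element is trivial on $V_0\subset U_1^\perp$, and is determined by its restriction $g_+$ to $V_+$. This restriction can be any automorphism which preserves the bigrading, satisfies $(g_+-1)V_+\subset U_1$ and, in case (d), commutes with $\tau$. These automorphisms are the invertible elements of an affine space of matrices, so they form a connected set.
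\end{proof}

\subsection{Proof of Proposition \ref{P:SS}}
The orbit $\mathcal F=Hf$ is a smooth projective variety of flags, and conjugation defines a group $R_{f'}$ for each $f'\in\mathcal F$. Put $\widetilde X=X\times\mathcal F$, with first projection $q$. Let $Z\subset\widetilde X$ be the closed subscheme of pairs $(z,f')$ such that the two members of $f'$ lie in $F_z^{a+1}\cap E_z^{b+1}$ and in $F_z^a\cap E_z^b$ respectively. The fibre of $Z$ over a point of $S'$ is a reduced point. So $q$ maps the $K$-orbit $\widetilde S$ of $\tilde x=(x,f)$ isomorphically onto $S'$, and $dq$ is injective on $T_{\tilde x}Z$. Put $\mathcal A=\IC(\widetilde S,\cL)$. We shall show that $\mathcal A$ is invariant under the groups $R_{f'}$.

Consider the map $p:\widetilde S=K/K_x\to K/K'K_x$. Its fibres are the translates of $K'\tilde x$. Since $K'$ and $K'\cap K_x$ are connected, $\pi_0(K_x)=\pi_0(K'K_x)$. Hence $\cL$ is a pull-back under $p$.

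By Lemma \ref{L:R}(1), $\f r_f\tilde x\subset T_{\tilde x}Z$. By Lemma \ref{L:R}(2) and the injectivity of $dq$, it follows that $\f r_f\tilde x\subset\f k'\tilde x$. Extend an element $n\in\f r_f$ to a local section of the vector bundle $f'\mapsto\f r_{f'}$. This section defines a vector field on an open subset of $\widetilde X$. By $K$-equivariance, at every point of $\widetilde S$ the field is tangent to the fibre of $p$. Its integral curve $\exp(tn)\tilde x$ therefore stays in $K'\tilde x$ for small $t$. Since $R_f$ is connected,
\begin{equation}\label{eq:flow}
R_f\,\tilde x\subset\overline{K'\tilde x}.
\end{equation}

Let $\mathcal R=\{(z,f',g):g\in R_{f'}\}$, and define $s,t:\mathcal R\to\widetilde X$ by $s(z,f',g)=(z,f')$ and $t(z,f',g)=(gz,f')$. Both maps are smooth, with connected fibres of the same dimension. By \eqref{eq:flow}, the inverse image of the closure of $\widetilde S$ under $s$ is contained in its inverse image under $t$. These two varieties are irreducible of the same dimension, hence equal. On their dense open subset $s^{-1}\widetilde S\cap t^{-1}\widetilde S$ we have $ps=pt$, again by \eqref{eq:flow}, so $s^*\cL\cong t^*\cL$ there. Smooth pull-back commutes with intermediate extension. Therefore $s^*\mathcal A\cong t^*\mathcal A$.

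Let $\eta\in\SSu(\mathcal A)$ be a covector at $(z,f')$. At the point $(z,f',1)$ we then have $s^*\eta=t^*\eta'$ for some covector $\eta'$. Restriction to the section $g=1$ gives $\eta'=\eta$. Evaluation on $\ker ds=\f r_{f'}$ then shows that $\eta$ vanishes on $\f r_{f'}\cdot(z,f')$.

By the decomposition theorem \cite{BBD}, $\IC(S',\cL)$ is a direct summand of $Rq_*\mathcal A$. Let $(z,\xi)$ lie in its singular support. Since $q$ is proper, there is a point $(z,f')\in Z$ at which $q^*\xi$ belongs to $\SSu(\mathcal A)$ \cite[Proposition 5.4.4]{KS}. Thus $\xi\perp\f r_{f'}$, and by \eqref{eq:perp} the flag $f'$ has the required properties. \qed

\subsection{Proof of Theorem \ref{T2}}
Choose $S'=Kx$ and $\cL$ as in \eqref{eq:def}. Since $G$ is quasi-split, $\cL$ is equivariant for the image of $K$ in the adjoint group (\S\ref{par:ABV}). We may therefore discard the central part of $\lambda$ and replace $\hG$ by the group $\GL(V)$, $\SO(V)$ or $\Sp(V)$ with the same adjoint group, or by two copies of it if $G$ is complex. The automorphism $\Ad(y)$ lifts to this group. In the real orthogonal and symplectic cases it is conjugation by an isometry.

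Decompose $V$ into eigenspaces of $\exp(2\pi i\lambda)$. The group $H$ is a product of linear, special orthogonal and symplectic groups, and each eigenspace is the standard representation of a factor. For a linear factor, both the standard representation and its dual count as standard. The involution $\theta$ permutes the factors. Grouping them into $\theta$-orbits gives triples as in \S\ref{par:cases}. The variety $X$, the sheaf $\IC(S',\cL)$ and its singular support decompose accordingly as products.

Fix one eigenspace, and let $a+b=k\geq1$. By \eqref{eq:def} and \eqref{eq:xi}, Proposition \ref{P:SS} applies to $(o,\xi_\psi)$. It gives
$$r_{a,b}(x)-r_{a+1,b+1}(x)\leq\dim(\ker\xi_\psi\cap F_o^a\cap E_o^b).$$
On $V_o^{c,d}$ the element $h_\psi$ acts by $c+d$, and the grading by $c-d$ is preserved by $\psi(\SL_2)$. So $\xi_\psi$ maps $V_o^{c,d}$ onto $V_o^{c+1,d+1}$ when $c+d\geq0$. Hence
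\begin{equation}\label{eq:r}
r_{a,b}(x)-r_{a+1,b+1}(x)\leq r_{a,b}(o)-r_{a+1,b+1}(o).
\end{equation}

The left side is the sum of $\dim V_x^{c,d}$ over the pairs with $\min(c-a,d-b)=0$. Add \eqref{eq:r} over all $(a,b)$ with $a+b=k$. A pair $(c,d)$ is counted twice if $c+d>k$, once if $c+d=k$, and not at all otherwise. Adding also over the eigenspaces, we obtain
$$n_k(\nu_x)+n_{k+1}(\nu_x)\leq n_k(\nu_o)+n_{k+1}(\nu_o).$$
A Jordan block of $\xi_\psi$ of size $m$ contributes $\max(m-k,0)$ to the right side, which is therefore $\rk(\xi_\psi^k)$. \qed

\subsection{}\label{par:classical}
Property (C) for quasi-split classical groups follows. If $\pi\in\Pi(\psi)\cap\Pi(\phi_{\psi'})$, then $\rk(\xi_{\psi'}^k)\leq\rk(\xi_\psi^k)$ for all $k$. If the two partitions differ, the theorem of Gerstenhaber and Hesselink \cite[Theorem 6.2.5]{CM} gives $\cO_{\psi'}\subset\overline{\cO_\psi}$. If they agree, then $\|h_\psi\|=\|h_{\psi'}\|$, and the orbits coincide by \eqref{eq:norm}.

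\medskip\noindent{\it Example.} The trivial representation of $\GL(2,\mathbf H)$ lies in a packet with $\xi_\psi$ regular \cite[Chapter 27]{ABV}. It has $\nu(\pi)=(1,1,-1,-1)$, so $n_1+n_2=4$, whereas $\rk\xi_\psi=3$. Theorem \ref{T2} therefore does not extend to all inner forms.

\section{The complex groups of type $E_6$ and $E_7$}\label{S5}

In this section $G$ is a complex semisimple group. We write $\f g$ for the first factor of its complexified Lie algebra, and we regard $\psi$ as a homomorphism $\C^*\times\SL(2,\C)\to\hG_1$. Let $d$ be the duality of nilpotent orbits of \cite[Appendix]{BV}.

Adams, Ionov, Mason-Brown and Vogan \cite{AIMV} proved that the members of $\Pi(\psi)$ are unitary, and that their annihilators have associated varieties contained in $\overline{d(\cO_\psi)}$. We need equality here. The argument adapts Vogan's use of weak unipotence in \cite{Vogan84}.

\begin{lem}\label{L:AV}
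Suppose that $\psi$ has integral infinitesimal character. For every $\pi\in\Pi(\psi)$, the annihilator $J$ of $\pi$ in $U(\f g)$ has associated variety $\overline{d(\cO_\psi)}$.
\end{lem}

\begin{proof}
Let $L$ be the Levi subgroup dual to the centralizer of $\psi(\C^*)$, and $\f z$ the centre of $\f l$. Write $\lambda=\zeta+h_\psi/2$ with $\zeta\in\f z^*$. By integrality, $\zeta$ is real and the orbit $\cO$ of $\xi_\psi$ in the dual of $\f l$ is even. Choose a parabolic subalgebra $\f q=\f l\oplus\f v$ whose roots have non-negative inner product with $\zeta$.

By \S\ref{par:ind}, $\pi$ is a constituent of $\ind_Q^G\sigma$, where $\sigma$ is a unitary twist of a special unipotent representation of $L$. This induced representation is unitary, so $\pi$ embeds in it. Hence the twist of $\sigma$ by $\rho_Q$ is a quotient of $\pi/\f v\pi$. Let $I\subset U(\f l)$ be its annihilator. By Duflo's theorem, $I$ is the annihilator of a simple highest weight module $M_0$. Put
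$$M=U(\f g)\otimes_{U(\bar{\f q})}M_0\cong S(\f v)\otimes M_0,$$
where $\bar{\f q}=\f l\oplus\bar{\f v}$ is opposite to $\f q$. This module has infinitesimal character $\lambda$.

We claim that $M$ is simple. Otherwise it contains a simple $\f l$-submodule, different from $M_0$, which is killed by $\bar{\f v}$. Its infinitesimal character is $\mu+\rho_Q$ with $\mu$ conjugate to $\lambda$. The component of $\mu$ in $\f z^*$ is $\zeta+\beta$, where $\beta\neq0$ is the restriction of a sum of roots of $\f v$. So it is strictly longer than $\zeta$. The other component has length at least $\|h_\psi/2\|$. Indeed, the maximal ideal attached to an even orbit is weakly unipotent \cite[\S5]{BV}: tensoring with a finite-dimensional module never shortens the infinitesimal character of $[\f l,\f l]$. Thus $\|\mu\|>\|\lambda\|$, a contradiction.

The $\f z$-invariants of $U(\f g)$ act on $\pi/\f v\pi$ and on $M_0=M/\f vM$ through the same projection to $U(\f l)$. So the $\f z$-invariants of $J$ kill $M_0$. Therefore $JM=JM_0$ has no component in the $\f z$-weight space $M_0$, and $JM=0$ by simplicity.

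For a simple highest weight module, the quotient of the enveloping algebra by the annihilator has twice the Gelfand--Kirillov dimension of the module \cite[Kapitel 10]{Jantzen}. So the associated variety of $J$ has dimension at least $2\dim\f v+\dim d_L(\cO)$. This is the dimension of the orbit induced from $d_L(\cO)$, which is $d(\cO_\psi)$ \cite[Appendix]{BV}. The upper bound of \cite{AIMV} completes the proof.
\end{proof}

\subsection{}\label{par:E67}
We now prove (C) for $G$ complex of type $E_6$ or $E_7$. Let $\pi\in\Pi(\psi)\cap\Pi(\phi_{\psi'})$, and conjugate $\psi'$ so that $\phi_{\psi'}=\phi_x$, with $x$ as in \eqref{eq:def}. Then $\psi$ and $\psi'$ both take values in $H_1$, and $\cL$ is constant. Condition \eqref{eq:def} decomposes along the simple factors of the adjoint group of $H_1$. The projections of $\psi$ and $\psi'$ to each factor therefore satisfy the hypothesis of (C), with integral infinitesimal character. It suffices to prove the conclusion in each factor.

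For a classical factor this is \S\ref{par:classical}. The other possible types are $E_6$ and $E_7$. There Lemma \ref{L:AV}, applied to both parameters, gives $d(\cO_\psi)=d(\cO_{\psi'})$. The fibres of $d$ are the special pieces. In $E_6$ and $E_7$ every special piece is a chain of at most three orbits; see \cite{Lusztig} or the diagrams in \cite[\S13.4]{Carter}. The two orbits are thus comparable, and we conclude by \S\ref{par:norm}.

\section{Normal slices}\label{S6}

To construct counterexamples we need a way of verifying \eqref{eq:def}. We return to the setting of \S\ref{par:X}, and use the bigrading of \S\ref{par:F} on $\f h$. The involution $\theta$ exchanges $\f h_x^{a,b}$ and $\f h_x^{b,a}$. Let $Z_x$ be the identity component of the centralizer of $\phi_x$. Its Lie algebra is $\f k\cap\f h_x^{0,0}$.

\begin{lem}\label{L:dim}
Let $Y\in\f s\cap\f h_x^{-1,-1}$ satisfy $(\ad Y)^2\f h\subset\f h_x^{-1,-1}$, and put $x'=\exp(Y)x$. Then
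$$\dim Kx'\leq\dim Kx+\dim Z_xY.$$
\end{lem}

\begin{proof}
Write $n\in\f u_x\cap\f s$ as $\sum_{a,b\geq1}n^{a,b}$. The map $\ad Y:\f s\cap\f h_x^{1,1}\to\f k\cap\f h_x^{0,0}$ is, up to sign, the transpose of $\ad Y:\f k\cap\f h_x^{0,0}\to\f s\cap\f h_x^{-1,-1}$. So the condition $[Y,n^{1,1}]=0$ defines a subspace of codimension $\dim Z_xY$. For $n$ in this subspace, $(\ad Y)^2$ kills every $n^{a,b}$. Put
$$\tilde n=n+\sum_{b>1}[Y,n^{1,b}]-\sum_{a>1}[Y,n^{a,1}].$$
The map $n\mapsto\tilde n$ is injective, $\theta\tilde n=-\tilde n$, and
$$e^{-\ad Y}\tilde n=n-2\sum_{a>1}[Y,n^{a,1}]-\sum_{a,b>1}[Y,n^{a,b}]\in\f u_x.$$
Hence $\tilde n\in\f u_{x'}\cap\f s$. The lemma follows on comparing the dimensions of the two conormal spaces.
\end{proof}

\begin{lem}\label{L:cone}
Let $C$ be a $Z_o$-orbit in $\f s\cap\f h_o^{-1,-1}$, and let $S'$ be the $K$-orbit containing $\exp(C)o$. Suppose that $\dim S'\leq\dim S+\dim C$. Let $\cL$ be an equivariant local system of rank one on $S'$. Then \eqref{eq:def} holds in each of the following cases.
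\begin{itemize}
\item[(i)] $\overline C$ is the isotropic cone of a non-degenerate quadratic space of odd dimension $m\geq3$, and $\cL$ is constant.
\item[(ii)] $\overline C$ is the cone of decomposable tensors in $\C^2\otimes\C^2\otimes\C^2$, and $\cL$ is constant.
\item[(iii)] $C=(\C^*)^2$ in a plane $\C^2$, and $\cL|_C$ has monodromy $-1$ around both axes.
\end{itemize}
\end{lem}

\begin{proof}
The space $\Sigma=\f s\cap\bigoplus_{a,b<0}\f h_o^{a,b}$ is dual to $\f u_o\cap\f s$. So near $0$, the map $v\mapsto\exp(v)o$ makes $\Sigma$ a normal slice to $S$, transverse to all $K$-orbits. There the inverse image of $S'$ has pure dimension $\dim S'-\dim S$, and it contains the cone $C$. By hypothesis $C$ is open in it. Hence $\IC(C,\cL)$ is, up to shift, a direct summand of the restriction of $\IC(S',\cL)$ to the slice.

It remains to show that $T_0^*\Sigma\subset\SSu(\IC(C,\cL))$. For this it is enough that a generic linear form $l$ have non-zero vanishing cycles at $0$. Normalize $\IC$ to equal $\cL$ on $C$. We compare the Euler characteristic $\chi_0$ of its stalk at $0$ with its Euler characteristic $\chi_1$ on $\overline C\cap\{l=1\}$.

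For the cone over a smooth projective variety $B$, the stalk is the primitive cohomology of $B$, and $\chi_1=\chi(B)-\chi(B\cap\{l=0\})$. In case (i), $\chi_0=1$ and $\chi_1=(m-1)-(m-1)=0$. In case (ii), $B=(\mathbf P^1)^3$ and its hyperplane section is a del Pezzo surface of degree $6$, so $\chi_0=3$ and $\chi_1=8-6=2$. In case (iii), the sheaf vanishes on the axes, so $\chi_0=0$ and $\chi_1=-1$. In each case $\chi_0\neq\chi_1$.
\end{proof}

\subsection{Cayley transforms}\label{par:Cayley}
Let $\delta:W_\R\to\mathrm{SU}(2)$ be the representation induced from the character $(z/\bar z)^{1/2}$. Let $\iota:\SL(2,\C)\to\hG$ be a homomorphism, with standard semisimple element $h$ and lower triangular nilpotent element $Y$. Suppose that $\phi_x(w)=\phi^0(w)|w|^{h/2}$, where $\phi^0$ commutes with $\iota$. Then $Y\in\f s\cap\f h_x^{-1,-1}$, and \emph{the parameter of $\exp(Y)x$ is conjugate to $\phi^0\cdot(\iota\circ\delta)$ under $\iota(\SL_2)$}. Indeed, at this point one can take
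$$\lambda_{\exp(Y)x}=\lambda_x-\tfrac12h+\tfrac12\,d\iota\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
and $\theta$ changes the sign of the last term. If $Y$ is a long root vector in each simple factor of $\hg$, it satisfies the hypothesis of Lemma \ref{L:dim}.

\medskip\noindent{\it Example.} Let $G=\Sp(4,\C)$, and let $\psi$ be trivial on $\C^*$, with Jordan blocks $(3,1,1)$. Thus $\nu_\psi=(1,0)$. Take for $Y$ the root vector of weight $(-1,1)$. Its orbit is the cone (i) with $m=3$. So $\Pi(\psi)$ has a member with $\nu(\pi)=(\frac12,\frac12)$, whose second coordinate exceeds that of $\nu_\psi$ by $\frac12$.

\section{Proof of Theorem \ref{T3}}

The positive cases were treated in \S\S\ref{par:norm}, \ref{par:classical} and \ref{par:E67}. It remains to disprove (C) for the seven groups listed after the theorem. For a root $\alpha$, we write $\iota_\alpha$ for the corresponding homomorphism from $\SL(2,\C)$, $Y_\alpha$ for a root vector of weight $-\alpha$, and $\delta_\alpha=\iota_\alpha\circ\delta$.

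\subsection{Three parameters in $F_4$}\label{par:F4}
The long roots of $F_4$ are $\pm\varepsilon_i\pm\varepsilon_k$, and the short roots are $\pm\varepsilon_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. We write cocharacters in the same coordinates. Put
$$\alpha=\varepsilon_4,\qquad\beta=\varepsilon_2-\varepsilon_3,\qquad\gamma=\varepsilon_2+\varepsilon_3.$$
The homomorphisms $\iota_\alpha,\iota_\beta,\iota_\gamma$ commute. We define three Arthur parameters with values in $F_4$. The last two columns give the rank of the nilpotent element in the representations of dimension $26$ and $52$.
$$\begin{array}{c|c|c|c|c|c}
&\text{on }W_\R&h&\text{orbit}&\mathbf{26}&\mathbf{52}\\ \hline
\psi&\delta_\alpha&(4,2,0,0)&B_2&16&36\\
\psi_1&\delta_\alpha\delta_\beta&(4,1,1,0)&\tilde A_2+A_1&18&36\\
\psi_2&\delta_\alpha\delta_\beta\delta_\gamma&(4,0,0,0)&\tilde A_2&18&30
\end{array}$$

The three elements $h$ have weighted Dynkin diagrams $2001$, $0101$ and $0002$, which are those of the orbits named \cite[\S8.4]{CM}. The ranks are found by counting the weights on which $h$ is $0$ or $1$; their number is the dimension of the kernel.

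We must check that each $\SL_2$ can be chosen to commute with $W_\R$. For $\psi$, take the principal $\SL_2$ of the subgroup with roots $\pm\varepsilon_i\pm\varepsilon_k$ ($i,k\leq3$), which commutes with $\iota_\alpha$. For the other two it suffices to find a $W_\R$-fixed vector in the open orbit of the centralizer of $h$ on the $2$-eigenspace of $\ad h$.

For $\psi_1$, this eigenspace is $\C\oplus(\C^2\otimes\C^2)$ under $\iota_\alpha\times\iota_\beta$. The open orbit consists of the pairs $(c,A)$ with $c\det A\neq0$, and it contains a vector fixed by the diagonal $\SL_2$. For $\psi_2$, the eigenspace is the spin representation of $\mathrm{Spin}(7)$, and the open orbit consists of the non-isotropic vectors. Under the diagonal $\SL_2$ of $\iota_\alpha\times\iota_\beta\times\iota_\gamma$ it is the sum of two copies of $\C^2\otimes\C^2$. The fixed vectors form a non-degenerate plane, which contains a non-isotropic vector.

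\subsection{}\label{par:six}
Let $G$ be one of the seven groups, other than complex $E_8$. Then ${}^LG$ contains $F_4\times\mathrm{Gal}(\C/\R)$, through the standard inclusions $F_4\subset E_6\subset E_7\subset E_8$, or diagonally if $G$ is complex. We regard $\psi,\psi_1,\psi_2$ as parameters of $G$.

In types $F_4$ and $E_6$, the ranks in $\mathbf{26}$ and in $\mathbf{27}=\mathbf{26}+\mathbf 1$ show that neither $\cO_{\psi_1}$ nor $\cO_{\psi_2}$ lies in $\overline{\cO_\psi}$. The Lie algebras $\f e_6,\f e_7,\f e_8$ are sums of $\mathbf{52}$, of trivial representations, and of $1,3,7$ copies of $\mathbf{26}$ respectively. So in these three types
$$(\dim\cO_\psi,\dim\cO_{\psi_1})=(52,54),\quad(84,90),\quad(148,162).$$

Take $\phi=\phi_\psi$ in \S\ref{par:X}, and put
$$x_1=\exp(Y_\beta)o,\qquad x_2=\exp(Y_\gamma)x_1=\exp(Y_\beta+Y_\gamma)o.$$
By \S\ref{par:Cayley}, these points have parameters $\phi_{\psi_1}$ and $\phi_{\psi_2}$.

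We now compute the action of $Z_o$ on $Y_\beta$ and $Y_\gamma$. If $G$ is complex we work in the first factor, with $\C^*$ in place of $W_\R$. The element $\exp(\pi ih_\psi)$ generates the centre of $\mathrm{Spin}(9)\subset F_4$. Its centralizers in $\f f_4,\f e_6,\f e_7,\f e_8$ are
$$\f{so}_9,\qquad\f{so}_{10}\oplus\C,\qquad\f{so}_{12}\oplus\f{sl}_2,\qquad\f{so}_{16},$$
and they contain the Lie algebra of $Z_o$. Write the first summand as $\f{so}(V)=\Lambda^2V$. For the outer form of $E_6$, the Galois group acts on it as the reflection which fixes $\C^9$. Under $\phi_\psi$,
$$V=|\cdot|^{2}\oplus|\cdot|\oplus|\cdot|^{-1}\oplus|\cdot|^{-2}\oplus S^2\delta\oplus1^{\oplus(\dim V-7)},$$
except that for the outer form of $E_6$ one trivial summand is replaced by the sign character.

Let $D$ be the line of the character $|\cdot|^{-1}$, and let $I$ be the space of invariants. The representation $S^2\delta$ has no invariants under $W_\R$, and a line of invariants under $\C^*$. So $m=\dim I$ is as follows.
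$$\begin{array}{c|cccccc}
G&\text{complex }F_4&\text{split }E_6&\text{split }E_7&\text{split }E_8&\text{split }F_4&\text{outer }E_6\\ \hline
m&3&3&5&9&2&2
\end{array}$$
The group $Z_o$ acts on $D\wedge I$ through $\C^*\times\SO(I)$. The vectors $Y_\beta$ and $Y_\gamma$ lie in this space and form a hyperbolic pair.

\subsection{The case where $m$ is odd}
Here the closure of $Z_oY_\beta$ is the cone (i). By Lemmas \ref{L:dim} and \ref{L:cone}, the constant local system on $Kx_1$ satisfies \eqref{eq:def}. It corresponds to a representation of $G$, which therefore lies in $\Pi(\psi)\cap\Pi(\phi_{\psi_1})$. By \S\ref{par:six}, (C) fails for complex $F_4$ and for split $E_6$, $E_7$, $E_8$.

\subsection{The case $m=2$}
Here $Z_oY_\beta$ has dimension one, and $C=Z_o(Y_\beta+Y_\gamma)$ is $(\C^*)^2$. The element $\nu_{x_1}=(2,\frac12,\frac12,0)$ vanishes on no spin weight of $\f{so}_9$. So $Z_{x_1}$ also centralizes the centre of $\mathrm{Spin}(9)$. It preserves the line $\C Y_\gamma$, which is the exterior square of the $(-\frac12)$-eigenspace of $\nu_{x_1}$ in $V$. Two applications of Lemma \ref{L:dim} now give
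$$\dim Kx_2\leq\dim S+2.$$

Next we construct the local system. The $2$-eigenspace of $(2,0,0,0)$ in $\hg$ lies in $\Lambda^2V$. Under $\phi_{\psi_2}$ it is $|\cdot|^2\otimes V_0$, where
$$V_0=(\delta\otimes\delta)\oplus S^2\delta\qquad(\text{plus the sign character in type }E_6).$$
The summand $\delta\otimes\delta$ is the representation $\C^2\otimes\C^2$ of $\iota_\beta\times\iota_\gamma$. In $V_0$, the trivial character occurs once, the sign character occurs $k=2$ or $3$ times, and the representation induced from $z/\bar z$ occurs twice. So the identity component of $Z_{\hG}(\phi_{\psi_2})$ acts on this eigenspace through
\begin{equation}\label{eq:cent}
\C^*\times\SO(2)\times\SO(k).
\end{equation}

In the eigenspace, let $D_1$ be the line on which $W_\R$ acts by $|\cdot|^2$, and $D_2$ the plane on which $\C^*$ acts by $z^3\bar z$. The character
$$\epsilon(g)=\det(g\mid D_2)\,\det(g\mid D_1)^{-2}$$
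of $Z_{\hG}(\phi_{\psi_2})$ is trivial on the identity component. The elements $\iota_\beta(-1)$ and $\iota_\gamma(-1)$ act by $-1$ on $\delta\otimes\delta$ and trivially on the rest of $V$. So $\epsilon$ takes the value $-1$ on both.

Let $\cL$ be the local system on $Kx_2$ defined by $\epsilon$. The diagonal tori of $\iota_\beta$ and $\iota_\gamma$ lie in $Z_o$, and they act on $C$ by $(t_1^{-2},t_2^{-2})$. Hence $\cL|_C$ has monodromy $-1$ around both axes. By Lemma \ref{L:cone}(iii), \eqref{eq:def} holds.

The pair $(\phi_{\psi_2},\epsilon)$ defines a representation $\pi$ of a pure inner form of $G$ for which $\phi_{\psi_2}$ is relevant. By \eqref{eq:cent}, the parameter commutes with a torus of dimension $3$, so this form has real rank at least $3$. The inner forms of $G$ which are not quasi-split have real rank at most $2$. Moreover, distinct pure inner forms are distinct as inner forms, since the centre of $G$ has odd order. So $\pi$ is a representation of $G$, and $\pi\in\Pi(\psi)\cap\Pi(\phi_{\psi_2})$. By \S\ref{par:six}, (C) fails for split $F_4$ and for the outer form of $E_6$.

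\subsection{The complex group $E_8$}
The roots are $\pm\varepsilon_i\pm\varepsilon_k$ and the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. Define $\psi$ on $\C^*$ by $(z/\bar z)^{\varepsilon_8}$. On $\SL(2,\C)$, let it be the homomorphism to $\mathrm{Spin}(12)$ with Jordan blocks $(7,5)$, so that
$$h_\psi=(6,4,4,2,2,0,0,0).$$
The centralizer of $\phi_\psi$ has roots $\pm(\varepsilon_2-\varepsilon_3)$, $\pm(\varepsilon_4-\varepsilon_5)$ and $\pm\varepsilon_6\pm\varepsilon_7$. For $\beta=\varepsilon_5-\varepsilon_6$, the closure of $Z_oY_\beta$ is therefore the cone (ii). By Lemmas \ref{L:dim} and \ref{L:cone} and \S\ref{par:Cayley}, $\Pi(\psi)$ contains the representation with parameter $(z/\bar z)^{\zeta'}(z\bar z)^{h'/2}$, where
$$\zeta'=(0,0,0,0,\tfrac12,-\tfrac12,0,1),\qquad h'=(6,4,4,2,1,1,0,0).$$

This parameter is of Arthur type. Indeed, the seven roots
\begin{gather*}
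\varepsilon_1-\varepsilon_2,\quad\tfrac12({-}{+}{+}{+}{+}{-}{-}{-}),\quad\tfrac12({+}{+}{-}{-}{-}{+}{-}{+}),\quad\varepsilon_4+\varepsilon_7,\quad\varepsilon_3-\varepsilon_4;\\
\tfrac12({+}{+}{-}{-}{+}{-}{+}{-});\qquad\varepsilon_5+\varepsilon_6
\end{gather*}
form a simple system of type $A_5+2A_1$. They span the hyperplane orthogonal to $\zeta'$, which contains $h'$, and each takes the value $2$ on $h'$. So the principal $\SL_2$ of the corresponding subgroup has semisimple element $h'$ and commutes with $(z/\bar z)^{\zeta'}$. This defines a parameter $\psi'$ with $\Pi(\psi)\cap\Pi(\phi_{\psi'})\neq\emptyset$.

Finally we count the eigenvalues $0$ and $1$ on $\f e_8=\f{so}_{16}\oplus\mathbf{128}$. There are $24+20$ of them for $h_\psi$ and $26+18$ for $h'$. So $\cO_\psi$ and $\cO_{\psi'}$ both have dimension $204$. They are distinct, since $\|h_\psi\|\neq\|h'\|$; they are the orbits $D_6(a_2)$ and $E_6(a_3)+A_1$. Hence $\cO_{\psi'}\not\subset\overline{\cO_\psi}$, and Theorem \ref{T3} is proved. \qed

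\end{document}
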